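\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[$q$-deformed characters via Lagrange interpolation]{$q$-deformed Characters of Infinite-Dimensional Classical Groups via Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Gorin determined the large rank limits of characters of unitary, orthogonal and symplectic groups normalized at a $q$-geometric progression. We give a short proof that treats the four series together. It rests on Cramer's rule and one two-sided bound for the coefficients of Lagrange polynomials. It also shows that convergence with a single free variable already forces the highest weights to stabilize.
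\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

The extreme characters of $U(\infty)$, $SO(\infty)$ and $Sp(\infty)$ arise as limits of normalized irreducible characters of groups of growing rank. This approach is due to Vershik and Kerov \cite{VK} and was developed by Okounkov and Olshanski \cite{OO1,OO2}. Gorin \cite{G} deformed the unitary problem by normalizing the characters at a geometric progression instead of the identity.

Cuenca and Gorin \cite{CG} solved a two-sided version of Gorin's problem, as well as its orthogonal and symplectic counterparts. Sato \cite{S} later applied their result to infinite-dimensional quantum groups. We know of no proof other than the original one, and the purpose of this article is to give a simpler one.

\subsection{$q$-deformed characters: main results}

Fix $0<q<1$. For each $N$, let $\lambda(N)$ be a signature of length $N$, that is, a nonincreasing $N$-tuple of integers. In type $A$, choose integers $b=b(N)$ with $b\to\infty$ and $N-b\to\infty$, and consider the ratios of Schur polynomials
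\begin{equation}\label{ratioA}
\frac{s_{\lambda(N)}(1,\dots,q^{b-1},q^bx_1,\dots,q^bx_k,q^{b+k},\dots,q^{N-1})}{s_{\lambda(N)}(1,q,\dots,q^{N-1})}.
\end{equation}
In types $B,C,D$, take nonnegative signatures and put $\epsilon=\frac12,1,0$, respectively. Let $\chi_\lambda$ be the character of $SO(2N+1)$, $Sp(N)$, $SO(2N)$ with highest weight $\lambda$; in type $D$ we add to it the twin character with highest weight $(\lambda_1,\dots,\lambda_{N-1},-\lambda_N)$. Consider
\begin{equation}\label{ratioBCD}
\frac{\chi_{\lambda(N)}(x_1,\dots,x_k,q^{k+\epsilon},\dots,q^{N-1+\epsilon})}{\chi_{\lambda(N)}(q^{\epsilon},\dots,q^{N-1+\epsilon})}.
\end{equation}
We say that $\lambda(N)$ \emph{stabilizes} if the following finite limits exist:
\[
t_i=\lim_{N\to\infty}\lambda(N)_{b(N)+1-i}\quad(i\in\Z,\ \text{type }A),\qquad
y_i=\lim_{N\to\infty}\lambda(N)_{N+1-i}\quad(i\ge1,\ \text{types }B,C,D).
\]

\begin{thm}[{\cite[Theorems 3.3 and 3.13]{CG}}]\label{thm:CG}
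The ratios \eqref{ratioA}, respectively \eqref{ratioBCD}, converge uniformly on compact subsets of $(\C^*)^k$ for every $k$ if and only if $\lambda(N)$ stabilizes. The limits are explicit determinants of double contour integrals, which depend only on $(t_i)$, respectively $(y_i)$.
\end{thm}

We prove the criterion in Theorem \ref{thm:main}, in the sharper form that convergence for $k=1$ suffices. The determinants and integrals are stated and proved in Theorem \ref{thm:formulas}. Both proofs use nothing about characters beyond Weyl's formula.

\subsection{Further results}

The paper \cite{CG} also identifies the Martin and minimal boundaries of the associated branching graphs and proves a Law of Large Numbers in probability. There, the analysis of the graphs is an ingredient of Theorem \ref{thm:CG}. Here it is a consequence: Section \ref{sec:graphs} recovers these results, with almost sure convergence. Nothing earlier depends on that section.

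\subsection{Methodology}

In \cite{CG}, convergence is derived from contour integrals, which come from formulas for hook characters and from Giambelli-type identities; see also \cite{GP,GS}. The converse is a separate probabilistic argument that extends \cite{GO}. It uses explicit branching rules, orthogonality of characters, and concentration bounds computed type by type.

Our starting point is that the parameters can be seen directly in the limit function. For instance, if $\Phi$ is the limit of \eqref{ratioA} for $k=1$, then
\[
(qx,q/x;q)_\infty\,\Phi(x)=\sum_{i\in\Z}c_i\,x^{t_i+i},\qquad\text{with every }c_i\neq0 .
\]
There is a similar expansion in every type and every finite rank. Its coefficients are entries of an inverse Vandermonde matrix, and Lemma \ref{lem:bound} gives their size up to a factor depending only on $q$. The upper bound yields convergence. The lower bound keeps the exponents from escaping to infinity, and so yields the converse. Contour integrals appear only afterwards, as a way of rewriting the series.

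The closest earlier method is that of Petrov \cite{P}, who used the inverse Vandermonde matrix to compute $q$-specializations of skew Schur polynomials and their limits along stabilizing sequences in the setting of \cite{G}. For $q=1$, determinantal formulas in types $B,C,D$ were found by Olshanski \cite{Ol}. Proposition \ref{prop:cramer} is the standard linear algebra behind Giambelli's formula, and it implies the determinantal identities of \cite{CG,GS}. Estimating an inverse Vandermonde matrix through Lagrange polynomials, with no cancellation for positive nodes, goes back to Gautschi \cite{Ga}; see \cite{SSZ} for nodes in geometric progression. What we add is the uniform bound in all four types and its use for both directions of the theorem.

\subsection{Terminology and conventions}

We write $\N_0=\{0,1,\dots\}$, $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a,a';q)_n=(a;q)_n(a';q)_n$. The coefficient of $w^r$ in $f$ is $[w^r]f$. In type $B$, expressions with half-integer powers of $x$ are regarded as functions of $x^{1/2}$, and powers of $q$ are positive. References to \cite{CG} follow the arXiv version.

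\section{Characters of $U(N)$, $SO(N)$ and $Sp(N)$}

\subsection{Weyl's formula}

The four types differ only in the following data:
\[
\begin{array}{c|cccc}
 & A & B & C & D\\ \hline
\epsilon & 0 & 1/2 & 1 & 0\\
\sigma & 0 & -1 & -1 & 1\\
R & \Z & 1/2+\N_0 & 1+\N_0 & \N_0\\
n & b(N) & N-1/2 & N & N-1
\end{array}
\]
Put
\[
R_N=\{n-N+1,\dots,n\},\qquad \phi_r(x)=x^r+\sigma x^{-r},\qquad X(x)=x+\sigma^2x^{-1}.
\]
Every element of $R$ lies in $R_N$ for all large $N$.

A \emph{configuration} is a strictly increasing map $l\colon R_N\to R$ (a finite configuration) or $l\colon R\to R$ (an infinite one). We identify signatures with finite configurations by
\[
l_r=\lambda_{n+1-r}+r,\qquad r\in R_N .
\]
Then $\lambda(N)$ stabilizes exactly when, for each $r\in R$, the number $l_r(N)$ is eventually constant. The limit $l$ is an infinite configuration, namely $l_i=t_i+i$ in type $A$ and $l_{i-1+\epsilon}=y_i+i-1+\epsilon$ otherwise. Every infinite configuration is the limit of its restrictions to the sets $R_N$.

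Write $\chi_\lambda=s_\lambda$ in type $A$, and index the variables by $R_N$. Weyl's formula \cite[\S24.2]{FH} says that the Laurent polynomial $\chi_\lambda$ is
\begin{equation}\label{weyl}
\chi_\lambda(z)=\frac{\det[\phi_{l_s}(z_r)]_{r,s\in R_N}}{\det[\phi_{s}(z_r)]_{r,s\in R_N}},
\end{equation}
apart from a factor $2$ in type $D$ that cancels in all ratios. For $K\subset R_N$, define
\[
\Phi^l_K(x)=\frac{\chi_\lambda(z)}{\chi_\lambda(q^{-r}:r\in R_N)},\qquad
z_r=\begin{cases}x_r,&r\in K,\\ q^{-r},&r\notin K,\end{cases}
\]
and abbreviate $\Phi^l_r=\Phi^l_{\{r\}}$. By homogeneity, \eqref{ratioA} is the case $K=\{0,-1,\dots,1-k\}$. By invariance under $z_r\mapsto1/z_r$, \eqref{ratioBCD} is the case $K=\{\epsilon,\dots,k-1+\epsilon\}$.

\subsection{Lagrange polynomials}

Let $l$ be a finite configuration. Put $a_s=q^{-l_s}$ and $r_0=\min R_N$. In types $B,C,D$ we have $r_0=\epsilon$ and $a_s\ge q^{-\epsilon}\ge 1$. Define $P_s$ and $c_{s,r}$ by
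\begin{equation}\label{lagrange}
P_s(w)=\frac{\phi_{r_0}(w)}{\phi_{r_0}(a_s)}\prod_{j\ne s}\frac{X(a_j)-X(w)}{X(a_j)-X(a_s)}=\sum_{r}c_{s,r}\,\phi_r(w),
\end{equation}
where indices run over the domain of $l$. Clearly $P_s(a_j)=\delta_{sj}$. The expansion exists because the functions $\psi_r=(-1)^{r-r_0}\phi_r$ satisfy
\begin{equation}\label{rec}
(X(a)-X(w))\,\psi_r(w)=X(a)\,\psi_r(w)+\psi_{r+1}(w)+\sigma^2\psi_{r-1}(w),
\end{equation}
and $\psi_{\epsilon-1}$ equals $\psi_{1/2}$, $0$, $\psi_1$ in types $B,C,D$, respectively. Note that $c_{s,r}=\kappa_r[w^r]P_s$, where $\kappa_r=\frac12$ if $r=0$ in type $D$, and $\kappa_r=1$ otherwise.

Since $X(a)-X(w)=(a-w)\bigl(1-\frac{\sigma^2}{aw}\bigr)$, we have
\begin{equation}\label{numerator}
\phi_{r_0}(w)\prod_{j\ne s}(X(a_j)-X(w))=\pm\, w^sH_s(w)\prod_{j>s}a_j,\qquad
P_s(w)=\frac{w^sH_s(w)}{a_s^sH_s(a_s)},
\end{equation}
where
\begin{equation}\label{H}
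H_s(w)=(1+\sigma w^{-2\epsilon})\prod_{j<s}\Bigl(1-\frac{a_j}{w}\Bigr)\prod_{j>s}\Bigl(1-\frac{w}{a_j}\Bigr)\prod_{j\ne s}\Bigl(1-\frac{\sigma^2}{a_jw}\Bigr).
\end{equation}

Because $a_{j+1}\ge a_j/q$, these products also converge for infinite configurations, and we then define $P_s$ by the second formula in \eqref{numerator}. The same inequality controls the tails of the products uniformly along a stabilizing sequence. Hence \emph{if $l(N)$ stabilizes to $l$, then $P_s^{l(N)}\to P_s^l$ uniformly on compact subsets of $\C^*$}. In particular $P_s^l=\sum_r c_{s,r}^l\phi_r$ with $c_{s,r}^l=\lim c_{s,r}^{l(N)}$. Here and below a superscript indicates the configuration.

We shall need the generating function in the other index,
\begin{equation}\label{F}
F_r(x)=\sum_s c_{s,r}\,\phi_{l_s}(x).
\end{equation}
Let $P_r^\circ$ denote $P_r$ for the trivial configuration $s\mapsto s$ with the same domain as $l$.

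\begin{prop}[Cramer's rule]\label{prop:cramer}
For a finite configuration $l$ and $K\subset R_N$,
\begin{equation}\label{cramer}
\Phi^l_K(x)=\frac{\det[F_j(x_r)]_{r,j\in K}}{\det[P^\circ_j(x_r)]_{r,j\in K}}.
\end{equation}
In particular, $F_r=P_r^\circ\,\Phi^l_r$.
\end{prop}

\begin{proof}
Let $V_{r,s}=\phi_{l_s}(q^{-r})=\phi_r(a_s)$. The relations $P_s(a_j)=\delta_{sj}$ say that $[c_{s,r}]=V^{-1}$. Therefore $[\phi_{l_s}(z_r)]\,V^{-1}=[F_j(z_r)]$. For $r\notin K$ we have $z_r=q^{-r}$, so row $r$ of this product is row $r$ of the identity matrix. Thus
\[
\det[\phi_{l_s}(z_r)]/\det V=\det[F_j(x_r)]_{r,j\in K}.
\]
For the trivial configuration $V$ is symmetric, so $F_j=P_j^\circ$. Divide the identity for $l$ by the one for the trivial configuration and use \eqref{weyl}.
\end{proof}

\begin{lem}[two-sided bound]\label{lem:bound}
There is a constant $\gamma$, depending only on $q$, such that for every configuration and all $r,s$ in its domain,
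\begin{equation}\label{bound}
\gamma^{-1}\Pi_{s,r}\le |c_{s,r}|\,a_s^s\le\gamma\,\Pi_{s,r},\qquad\text{where }\ \Pi_{s,r}=\prod_{r\le j<s}a_j\prod_{s<j\le r}a_j^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By passing to the limit, it suffices to treat finite configurations. We have
\[
c_{s,r}\,a_s^s=\frac{\kappa_r h}{H_s(a_s)},\qquad h=[w^{r-s}]H_s .
\]
At $w=a_s$, the nontrivial factors within each of the three products in \eqref{H} are $1-q^d$ with distinct positive integers $d$. So $(1-q^{1/2})(q;q)_\infty^3\le H_s(a_s)\le2$, and it remains to compare $|h|$ with $\Pi_{s,r}$.

\emph{Upper bound.} On the circle $|w|=a_r$, estimate every factor of \eqref{H} by
\[
|1+\zeta|\le\max(1,|\zeta|)\,\bigl(1+\min(|\zeta|,|\zeta|^{-1})\bigr).
\]
The maxima multiply to $\prod_{r\le j<s}(a_j/a_r)\prod_{s<j\le r}(a_r/a_j)=\Pi_{s,r}\,a_r^{r-s}$. The other terms multiply to at most $2(-1;q)_\infty^3$. Cauchy's inequality gives $|h|\le2(-1;q)_\infty^3\,\Pi_{s,r}$.

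\emph{Lower bound.} Expand $\psi_{r_0}(w)\prod_{j\ne s}(X(a_j)-X(w))$ in the functions $\psi_r$ by applying \eqref{rec} once for each $j$. All contributions are nonnegative. To obtain one contribution to $\psi_r$, choose the term that raises the index for the $r-r_0$ smallest $j\ne s$, and the term with $X(a_j)\ge a_j$ for all other $j$. This contribution is at least $\Pi_{s,r}\prod_{j>s}a_j$. By \eqref{numerator}, $\kappa_r|h|\ge\Pi_{s,r}$.
\end{proof}

The upper bound can also be written as
\begin{equation}\label{upper}
|c_{s,r}|\le\gamma\,q^{\,r l_s}\prod_{j=\min(r,s)}^{\max(r,s)}q^{|l_s-l_j|}.
\end{equation}

\section{Asymptotics of $q$-deformed characters}

\subsection{Statements of results}

\begin{thm}\label{thm:main}
In each of the types $A,B,C,D$, the following are equivalent for a sequence of configurations $l(N)$ on $R_N$:
\begin{enumerate}
\item[(a)] $l(N)$ stabilizes;
\item[(b)] for every finite $K\subset R$, $\Phi_K^{l(N)}$ converges uniformly on compact subsets of $(\C^*)^K$;
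\item[(c)] $\Phi_\epsilon^{l(N)}$ converges uniformly on compact subsets of $\C^*$;
\item[(d)] for every $r\in R$, $\Phi_r^{l(N)}$ converges uniformly on the circle $|x|=q^{-r}$.
\end{enumerate}
If $l(N)$ stabilizes to $l$, then the limit $\Phi^l_K$ in (b) is given by \eqref{F} and \eqref{cramer} for $l$. The function $\Phi^l_\epsilon$ determines $l$.
\end{thm}

Next we put the limits in the form found in \cite{CG}. Let $\LL$ be the positively oriented boundary of the strip $|\Im u|<\pi/(2|\ln q|)$. For a function $J(u,v)$, set
\[
\langle J\rangle=(\ln q)^2\left\{\int_{-\frac{\pi\ii}{\ln q}}^{\frac{\pi\ii}{\ln q}}\frac{dv}{2\pi\ii}\int_{\LL}\frac{du}{2\pi\ii}\,J
-\int_{-\frac{\pi\ii}{2\ln q}}^{\frac{\pi\ii}{2\ln q}}\frac{dv}{2\pi\ii}\,\Res_{u=v}J\right\}.
\]
Inside the brackets, $z^\alpha$ and $w^\alpha$ stand for $q^{\alpha u}$ and $q^{\alpha v}$. Powers of $x\in\C\setminus(-\infty,0]$ use the principal logarithm.

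\begin{thm}\label{thm:formulas}
Let $l$ be an infinite configuration. The following identities hold wherever the denominators outside the brackets are nonzero.

(i) In every type, with $\xi_r=X(q^{-r})$,
\begin{equation}\label{multi}
\Phi^l_K(x)=\prod_{\substack{r,j\in K\\ r<j}}\frac{\xi_j-\xi_r}{X(x_j)-X(x_r)}\;
\det\Biggl[\Phi^l_j(x_r)\prod_{s\in K\setminus\{j\}}\frac{X(x_r)-\xi_s}{\xi_j-\xi_s}\Biggr]_{r,j\in K}.
\end{equation}

(ii) In type $A$, put $E(w)=\prod_{s\ge1}(1-q^{l_s-1}/w)\prod_{s\le0}(1-q^{1-l_s}w)$. Then
\begin{equation}\label{intA}
\Phi^l_0(x)=\frac{(q;q)_\infty^2}{(qx,q/x;q)_\infty}\left\langle x^{u+1}\frac{z}{w-z}\,\frac{E(w)}{E(z)}\right\rangle .
\end{equation}
Moreover, $\Phi^l_r(x)=\Phi_0^{l'}(q^rx)$, where $l'_s=l_{s+r}-r$.

(iii) In types $B,C,D$, put $E(w)=\prod_{s\in R}(1-q^{l_s}w)(1-q^{l_s}/w)$. Then
\begin{equation}\label{intBCD}
\Phi^l_r(x)=\kappa_r\frac{\phi_\epsilon(q^r)}{\phi_\epsilon(x)}\prod_{j\in R\setminus\{r\}}\frac{(1-q^{j+r})(1-q^{j-r})}{(1-q^jx)(1-q^j/x)}
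\left\langle x^u\,Q_r(z,w)\,\frac{E(w)}{E(z)}\right\rangle,
\end{equation}
where
\[
Q_r=\frac{zw^{-r}+\sigma w^{r+1}}{w-z}\,\frac{\phi_\epsilon(w)}{\phi_\epsilon(z)}\quad\text{in types }B,D,\qquad
Q_r=\frac{w^{1-r}-w^{r+1}}{w-z}\quad\text{in type }C.
\]
\end{thm}

The left-hand sides are holomorphic for all nonzero arguments, so they continue the right-hand sides analytically.

\begin{rem}
In the notation of \cite{CG}, $\Phi_0^l$ is $\Phi^{\mathbf t}$ in type $A$, and $\Phi^l_{m+\epsilon}$ is $\Phi_m^{\mathbf y,G}$ otherwise. The formulas above are those of \cite[\S3.1, \S3.3]{CG}, with four misprints of the arXiv version corrected. In type $A$, the sign of the integral must be reversed, and the constant before the determinant must be divided by $\prod_{j<k}(q;q)_j$. Both corrections are forced by the value $1$ at $x_i=q^{i-1}$. In the other types, $y_i$ in the integrands should be $y_i+i-1+\epsilon$, and $\Phi_j^{\mathbf y,G}$ in the determinant should be $\Phi_{j-1}^{\mathbf y,G}$.
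\end{rem}

\subsection{Proof of the convergence criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (c) and (d).

\medskip
\emph{Step 1: (a) implies (b).}
Fix $r\in R$ and an integer $p\ge1$. Choose $\beta$ such that $|l_j(N)|\le\beta$ for all $N$ and all $j\in R_N$ with $|j-r|\le p$. Then the product in \eqref{upper}, taken for $l(N)$, is at most $q^{p(|l_s(N)|-\beta)}$. Indeed, if $|s-r|\ge p$ we keep only the $p$ factors with $j$ nearest to $r$, and otherwise the claimed bound is at least $1$. Hence, for all $N$ and $m\in R$, the coefficient of $\phi_m$ in $F_r^{l(N)}$ has modulus at most
\[
\gamma\, q^{-p\beta}\,q^{(p-|r|)|m|}.
\]
For fixed $m$ and large $N$, monotonicity shows that $l_s(N)=m$ if and only if $l_s=m$. So this coefficient tends to the coefficient of $\phi_m$ in $F^l_r$. Since $p$ is arbitrary, dominated convergence shows that the series $F_r^l$ converges and that $F_r^{l(N)}\to F_r^l$ uniformly on compact subsets of $\C^*$.

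Thus both determinants in \eqref{cramer} converge locally uniformly. The limit $g$ of the denominators equals $1$ at $x_r=q^{-r}$, and $\Phi_K^{l(N)}$ converges locally uniformly where $g\ne0$. Given any $x$, choose a small vector $\eta$ with $g(x+\zeta\eta)\neq0$ for $|\zeta|=1$, which is possible since $g\not\equiv0$. For $x'$ near $x$, the Laurent polynomials $\Phi_K^{l(N)}$ converge uniformly on the circles $x'+\zeta\eta$. By the maximum principle they converge uniformly at the centers $x'$. This proves (b) and the formula for the limit. The argument applies equally to subsequences.

\medskip
\emph{Step 2: $\Phi^l_\epsilon$ determines $l$.}
If $\Phi^l_\epsilon=\Phi^{l'}_\epsilon$, then $F^l_\epsilon=F^{l'}_\epsilon$. By Lemma \ref{lem:bound}, no coefficient in \eqref{F} vanishes, so $l$ and $l'$ have the same range. In types $B,C,D$ this means $l=l'$.

In type $A$ it means that $l'_j=l_{j+d}$ for some integer $d$, and we may assume $d\ge0$. Comparing coefficients of $x^{l_s}$ gives $c^l_{s,0}=c^{l'}_{s-d,0}$. For $s>d$, \eqref{bound} then yields $\prod_{0\le j<d}(a_j/a_s)\ge\gamma^{-2}$. Letting $s\to\infty$ forces $d=0$.

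\medskip
\emph{Step 3: each of (c) and (d) implies (a).}
We claim that \emph{if $\Phi_r^{l(N)}$ converges uniformly on the circle $|x|=q^{-s}$ and $\Pi_{s,r}^{l(N)}$ is bounded away from zero, then $l_s(N)$ is bounded.} Indeed, $F_r^{l(N)}=P_r^\circ\Phi_r^{l(N)}$ converges uniformly on that circle. By \eqref{F} and \eqref{bound}, its Fourier coefficient there at the frequency $l_s(N)$ has modulus at least
\[
|c_{s,r}|\,a_s^s\ge\gamma^{-1}\Pi_{s,r}.
\]
If $|l_s(N)|\to\infty$ along a subsequence, this contradicts the Riemann--Lebesgue lemma for the limit function.

Under (d), apply the claim with $r=s$, where $\Pi_{s,s}=1$. Under (c), apply it with $r=\epsilon$ and induct on $|s-\epsilon|$; this works because $\Pi_{s,\epsilon}$ involves only the $l_j(N)$ with $|j-\epsilon|<|s-\epsilon|$. In both cases every $l_s(N)$ is bounded. Hence every subsequence of $l(N)$ has a stabilizing subsequence.

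By Step 1, all subsequential limits $l$ have the same function $\Phi^l_\epsilon$ on the circle $|x|=q^{-\epsilon}$, and hence on $\C^*$. By Step 2 they coincide, so $l(N)$ stabilizes.
\end{proof}

\subsection{Integral representations and multivariate formulas}

\begin{proof}[Proof of Theorem \ref{thm:formulas}]
We rewrite \eqref{cramer}, and then evaluate the brackets by residues.

\medskip
\emph{Step 1: the determinant.}
It suffices to prove \eqref{multi} for finite configurations. By \eqref{lagrange}, for $j\in K$ we have $P_j^\circ(x)=L_j(x)U(x)/U(q^{-j})$, where
\[
L_j(x)=\prod_{s\in K\setminus\{j\}}\frac{X(x)-\xi_s}{\xi_j-\xi_s},\qquad U(x)=\phi_{r_0}(x)\prod_{s\in R_N\setminus K}(X(x)-\xi_s).
\]
Substitute $F_j=P_j^\circ\Phi^l_j$ in \eqref{cramer}. The factors $U$ cancel and leave $\det[\Phi^l_j(x_r)L_j(x_r)]/\det[L_j(x_r)]$. The denominator is a skew-symmetric polynomial in the $X(x_r)$, of degree less than $|K|$ in each, and it equals $1$ at $x_r=q^{-r}$. So it is the reciprocal of the prefactor in \eqref{multi}.

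The last assertion of (ii) is homogeneity: multiplying all variables by $q^r$ replaces $b(N)$ by $b(N)-r$.

\medskip
\emph{Step 2: reduction to real poles.}
Let $J$ be the integrand in \eqref{intA} or \eqref{intBCD}. Cut the strip by vertical segments at $\Re u=\pm T$, where $T\in\epsilon+\frac12+\N_0$ is large. Consider a factor $1-\zeta$ of $E(z)$. On $\LL$ the number $\zeta$ is purely imaginary, so $|1-\zeta|\ge\max(1,|\zeta|)$. On the segments $|\zeta|=q^{\pm d}$ with $d\in\frac12+\N_0$, so $|1-\zeta|\ge(1-q^d)\max(1,|\zeta|)$, and each $d$ occurs for at most four factors. In both cases
\[
|E(z)|\ge(q^{1/2};q)_\infty^4\prod\max(1,|\zeta|),
\]
which grows faster than any exponential in $|\Re u|$.

We may therefore apply the residue theorem to the rectangle and let $T\to\infty$, uniformly in $v$. The pole $u=v$ is canceled by the second term of $\langle J\rangle$, and all other poles are real. Also $\ln q\int\frac{dv}{2\pi\ii}$ is the mean over $|w|=1$. Hence \emph{$\langle J\rangle$ is the sum, over the real poles, of the mean over $|w|=1$ of the residue of $J\ln q\,du$.}

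\medskip
\emph{Step 3: type $A$.}
The real poles are $u=l_s-1$. Put $z_s=q^{l_s-1}$ and $\omega=1/(qw)$. Then
\[
E(w)=\prod_{j\le0}\Bigl(1-\frac{a_j}{\omega}\Bigr)\prod_{j\ge1}\Bigl(1-\frac{\omega}{a_j}\Bigr)
=\mathrm{const}\cdot\Bigl(1-\frac{a_s}{\omega}\Bigr)\omega^sH_s(\omega)=\mathrm{const}\cdot(w-z_s)P_s(\omega).
\]
Since $z\ln q\,du=dz$, the residue at $z=z_s$ is $x^{l_s}P_s(\omega)$. Its mean is $c_{s,0}x^{l_s}$, so $\langle J\rangle=F_0(x)$. By \eqref{numerator} and \eqref{H}, $P_0^\circ(x)=(qx,q/x;q)_\infty/(q;q)_\infty^2$. This proves \eqref{intA}.

\medskip
\emph{Step 4: types $B,C,D$.}
Split $J$ into two summands according to the numerator of $Q_r$. The residues of each summand at the real poles are bounded in $v$; for a pole at $u=0$ this holds because $\phi_\epsilon(w)E(w)$ vanishes to the same order at $v=0$. So we may replace $v$ by $-v$ in the second summand without changing the means. We have $E(1/w)=E(w)$, $\phi_\epsilon(1/w)=\sigma\phi_\epsilon(w)$, and
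\[
\frac{z}{w-z}+\frac1{1-zw}=\frac{z-z^{-1}}{X(w)-X(z)},\qquad
\frac{w}{w-z}-\frac1{1-zw}=\frac{w-w^{-1}}{X(w)-X(z)} .
\]
Use the first identity in types $B,D$ and the second in type $C$. Since $(z-z^{-1})\ln q\,du=dX(z)$, in all three types $J\ln q\,du$ becomes
\[
x^uw^{-r}\,\frac{\phi_\epsilon(w)}{\phi_\epsilon(z)}\prod_{j\in R}\frac{X(a_j)-X(w)}{X(a_j)-X(z)}\cdot\frac{dX(z)}{X(w)-X(z)} .
\]
The form $dX(z)/\phi_\epsilon(z)$ is holomorphic in $u$, so the real poles are $u=\pm l_s$. By the limit of \eqref{lagrange}, the residues at $-l_s$ and $l_s$ are $x^{-l_s}w^{-r}P_s(w)$ and $\sigma x^{l_s}w^{-r}P_s(w)$. Their sum is $\phi_{l_s}(1/x)\,w^{-r}P_s(w)$. If $l_s=0$, which happens only in type $D$, there is a single pole. It has this same total residue, because $X(z)-2$ has a double zero at $u=0$.

Taking means and summing over $s$ gives $\kappa_r\langle J\rangle=F_r(1/x)$. By \eqref{lagrange}, the rest of the prefactor in \eqref{intBCD} is $1/P_r^\circ(1/x)$. So the right-hand side of \eqref{intBCD} is $\Phi^l_r(1/x)=\Phi^l_r(x)$.
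\end{proof}

This completes the proof of Theorem \ref{thm:CG}.

\section{Branching graphs and their boundaries}\label{sec:graphs}

\subsection{The $q$-Gelfand--Tsetlin graphs}

Assume that $R_N\subset R_{N+1}$ for all $N$, which is a restriction only in type $A$. For configurations $l$ on $R_N$ and $\mu$ on $R_k$, with $k\le N$, define $\Lambda^N_k(l,\mu)$ by
\begin{equation}\label{links}
\Phi^l_{R_k}=\sum_\mu\Lambda^N_k(l,\mu)\,\Phi^\mu_{R_k}.
\end{equation}
Restricting a representation to the product of the rank $k$ group and a torus shows that this expansion exists and has nonnegative coefficients. In type $D$, twin characters enter with equal coefficients by the inversion symmetry. Specializing variables to $x_r=q^{-r}$ shows that the matrices are stochastic and that $\Lambda^N_k\Lambda^k_j=\Lambda^N_j$. They are the links of the symmetric and $BC$ type $q$-Gelfand--Tsetlin graphs of \cite[\S4]{CG}. The signs used there in type $A$ record at which end $R_N$ grows.

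A \emph{coherent system} is a sequence of probability measures $M=(M_N)$ with $M_{N+1}\Lambda^{N+1}_N=M_N$. It defines a Markov chain $(l(N))$ with marginals $M_N$ and backward transitions $\Lambda^{N+1}_N$. The \emph{minimal boundary} is the set of extreme coherent systems. The \emph{Martin boundary} is the set of coherent systems that are pointwise limits $M_k=\lim_N\Lambda^N_k(l(N),\cdot)$ for some sequence $l(N)$.

\subsection{Law of Large Numbers and the boundaries}

\begin{thm}
(i) The measures $\Lambda^N_k(l(N),\cdot)$ converge pointwise to a probability measure for every $k$ if and only if $l(N)$ stabilizes. The limits form a coherent system $M^l$ that depends only on $l=\lim l(N)$.

(ii) The Markov chain of $M^l$ stabilizes to $l$ almost surely.

(iii) Every coherent system equals $\int M^l\,\pi(dl)$ for a unique Borel probability measure $\pi$ on infinite configurations. Consequently, $l\mapsto M^l$ is a bijection onto both the Martin and the minimal boundary.
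\end{thm}

\begin{proof}
\emph{Step 1: proof of (i).}
Characters have nonnegative coefficients, so $|\Phi^\mu_{R_k}|\le1$ on the torus $|x_r|=q^{-r}$. If the measures converge pointwise to a probability measure, they converge in total variation. Then \eqref{links} converges uniformly on the torus, which gives condition (d) of Theorem \ref{thm:main}.

Conversely, let $l(N)$ stabilize to $l$. Multiply \eqref{links} for $l(N)$ by $\det[\phi_s(x_r)]/\det[\phi_s(q^{-r})]$, with $r,s\in R_k$. By \eqref{weyl}, the coefficient of $\prod_r\phi_{\mu_r}(x_r)$ in the result is
\[
\Lambda^N_k(l(N),\mu)\big/\det[\phi_{\mu_s}(q^{-r})].
\]
By condition (b) and Cauchy's inequalities, these coefficients converge, and they decay faster than any exponential in $\sum|\mu_r|$, uniformly in $N$. The determinant grows at most exponentially in $\sum|\mu_r|$. So the measures converge in total variation to a limit $M^l_k$ determined by $l$. Coherence passes to the limit, and on the torus
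\begin{equation}\label{limitlinks}
\Phi^l_{R_k}=\sum_\mu M^l_k(\mu)\,\Phi^\mu_{R_k}.
\end{equation}

\emph{Step 2: existence in (iii).}
We use the ergodic method of Vershik and Kerov \cite{VK}. For the chain of any coherent system $M$, the number $\Lambda^N_k(l(N),\mu)$ is the conditional probability of $l(k)=\mu$ given $l(N),l(N+1),\dots$. By the backward martingale theorem, it converges almost surely to the conditional probability given the tail. These limits sum to $1$ over $\mu$. By (i), the chain stabilizes almost surely to a random configuration $l'$, and $M=\mathbb E\,M^{l'}$.

\emph{Step 3: proof of (ii).}
Let $M=M^l$. By \eqref{limitlinks}, $\Phi_r^l=\mathbb E\,\Phi_r^{l'}$ on the circle $|x|=q^{-r}$, where $|\Phi_r^{l'}|\le1$. Multiply by $P_r^\circ$ and extract the coefficient of $\phi_m$ for a fixed $m\in R$. Then multiply by $\phi_r(w)$, with $|w|=q^{-m}$, and sum over $r$. This gives
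\[
\sum_{s:\,l_s=m}P^l_s(w)=\mathbb E\sum_{s:\,l'_s=m}P_s^{l'}(w),
\]
where each sum has at most one term. Fubini's theorem applies because, by \eqref{upper}, $|c_{s,r}\phi_r(w)|\le2\gamma q^{|r-s|}$ for $|w|=a_s$ and every configuration.

At $w=q^{-m}$ the identity says that $m$ lies in the range of $l'$ with probability $1$ if it lies in the range of $l$, and with probability $0$ otherwise. So the ranges agree almost surely, and in types $B,C,D$ we get $l'=l$. In type $A$ we get $l'_{j+d}=l_j$ for a random integer $d$, and $P^{l'}_{s+d}(w)=(w/a_s)^dP_s^l(w)$ by \eqref{numerator}. The identity now gives $\mathbb E\,\zeta^d=1$ for all $\zeta$ near $1$ on the unit circle. Hence $d=0$ almost surely.

\emph{Step 4: uniqueness in (iii).}
If $M=\int M^l\,\pi(dl)$, the law of its chain is the corresponding mixture. By (ii), $\pi$ is the law of $l'$, so it is unique. Thus $\pi\mapsto M$ is an affine bijection, and extreme systems correspond to point masses.
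\end{proof}

\end{document}
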